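\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\newtheorem*{conjecture}{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\gconst}{\mathsf g}
\title[The Gao--Thangadurai conjecture for $n\ge1000$]{The Gao--Thangadurai conjecture for $n\ge1000$\\ and large sets without an $n$-term zero sum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
For a finite abelian group $G$ of exponent $n$, the Harborth constant $\gconst(G)$ is one more than the largest size of a subset in which no $n$ distinct elements add up to zero. Gao and Thangadurai conjectured that $\gconst(C_n\oplus C_n)=2n+(-1)^n$ for $n\ge3$, and Wang and Yang recently proved this for $n$ beyond a tower of exponentials. We prove it for all $n\ge1000$. In the same range we determine $\gconst(G)$ for every abelian group of order $n^2$ and exponent $n$. For large $n$ we also characterize all subsets of such a group that have at least $(3/2+\varepsilon)n$ elements and no $n$-term zero sum. The constant $3/2$ is best possible.
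\end{abstract}
\maketitle

\section{Introduction}

Write $C_n=\Z/n\Z$. By the theorem of Erd\H os, Ginzburg and Ziv \cite{egz}, among any $2n-1$ elements of $C_n$, repetitions allowed, there are $n$ that add up to zero. For $C_n^2=C_n\oplus C_n$ the corresponding number is $4n-3$, as was conjectured by Kemnitz \cite{kemnitz83} and proved by Reiher \cite{reiher}. In geometric terms, any $4n-3$ points of $\Z^2$ include $n$ whose centroid belongs to $\Z^2$.

The examples showing that these numbers are optimal repeat a few elements many times. Harborth \cite{harborth} considered what happens when repetitions are forbidden. If $G$ is a finite abelian group of exponent $n$, its \emph{Harborth constant} $\gconst(G)$ is the smallest $k$ such that any $k$ or more distinct elements of $G$ include $n$ with sum zero. Two adjacent rows of $C_n^2$, each with one point removed when $n$ is odd, give the bound $\gconst(C_n^2)\ge2n+(-1)^n$ of Kemnitz \cite{kemnitz83}. Gao and Thangadurai \cite{gt} predicted that no larger example exists.

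\begin{conjecture}
If $n\ge3$, then $\gconst(C_n^2)$ equals $2n-1$ for odd $n$ and $2n+1$ for even $n$.
\end{conjecture}

The cases $3\le n\le7$ are settled in \cite{harborth,kemnitz82,gt,guillot}. For primes, the conjecture was proved from $67$ on by Gao and Thangadurai \cite{gt} and from $47$ on by Gao, Geroldinger and Schmid \cite{ggs}. A preprint of Graham \cite{graham} announces it for all primes from $11$ on. Wang and Yang \cite{wy} recently proved the conjecture, and found the extremal sets, for all integers
$$
 n\ge2^{\,2^{\,2^{\,2^{1000}}}}.
$$

Our first theorem lowers this threshold to $1000$. It also applies to all abelian groups of order $n^2$ and exponent $n$, whatever their rank. These are the groups $H\oplus C_n$ with $|H|=n$.

\begin{theorem}\label{main}
Let $H$ be an abelian group of order $n\ge1000$. Then
$$
 \gconst(H\oplus C_n)=
 \begin{cases}
  2n+1,&\text{if $H$ has exactly one element of order $2$},\\
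  2n-1,&\text{otherwise}.
 \end{cases}
$$
In particular, $\gconst(C_n^2)=2n+(-1)^n$ for every $n\ge1000$.
\end{theorem}

We do not settle the conjecture for composite $n$ between $8$ and $999$.

Our second theorem describes not only the extremal sets but also much smaller ones. Let $A\subseteq G=H\oplus C_n$. A \emph{height function} on $A$ is a map $h:A\to\Z$ whose reduction modulo $n$ has the form $a\mapsto\pi(a)+c$, where $\pi:G\to C_n$ is a surjective homomorphism and $c\in C_n$. Given $h$, let $A_i$ be the set of points of $A$ with $h=i$, and put
$$
 A^+=\bigcup_{i\ge1}A_i,\qquad A^-=\bigcup_{i\le0}A_i,\qquad
 P=\sum_{a\in A^+}h(a),\qquad Q=\sum_{a\in A^-}\bigl(1-h(a)\bigr).
$$

\begin{theorem}\label{inverse}
For every $\varepsilon>0$ there is an $n_0(\varepsilon)$ with the following property. Let $H$ be an abelian group of order $n$ and let $A\subseteq H\oplus C_n$. Assume that
$$
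 n\ge1000\ \text{ and }\ |A|\ge2n-2,\qquad\text{or}\qquad
 n\ge n_0(\varepsilon)\ \text{ and }\ |A|\ge(3/2+\varepsilon)n.
$$
Then no $n$-element subset of $A$ has sum zero if and only if some height function on $A$ satisfies the following conditions.

\smallskip\noindent
{\rm (i)} $P\le n$ and $Q\le n$.

\smallskip\noindent
{\rm (ii)} If $P=n$, no $n$-element set $T$ with $A^+\subseteq T\subseteq A^+\cup A_0$ has sum zero.

\smallskip\noindent
{\rm (iii)} If $Q=n$, no $n$-element set $T$ with $A^-\subseteq T\subseteq A^-\cup A_1$ has sum zero.
\end{theorem}

The sets of maximum size in $C_n^2$ are those classified in \cite[Theorem~1.2]{wy}. Theorem~\ref{inverse} is an analogue for sets of the theorem of Savchev and Chen \cite{scn} on sequences of length greater than $3n/2-1$ in $C_n$. An example at the end of the paper shows that $3/2$ cannot be lowered.

As in \cite{wy}, we first find a row containing many points of $A$ and then apply results of Savchev and Chen. Wang and Yang find the row through the Balog--Szemer\'edi--Gowers theorem and a Freiman-type theorem of Green and Ruzsa. We use neither. Instead we enlarge a sumset greedily, one pair of points at a time, by the method of Erd\H os and Heilbronn \cite{eh} and Olson \cite{olson}. That method was combined with Kneser's theorem in \cite{dgms}, and with structural information on the elements that cause little growth in \cite{cfp}. Our main tool is Lemma~\ref{sharp}. It shows that, away from the start and the end of the process, each step gains nearly as much density as the width of the thinnest strip containing the unused points.

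\section{Notation and auxiliary results}

All groups are abelian and written additively. For a finite set $Y$, we denote by $\sigma(Y)$ the sum of its elements and by $\Sigma_k(Y)$ the set of sums of its $k$-element subsets. The set $kY$ consists of all sums of $k$ not necessarily distinct elements of $Y$, with $0Y=\{0\}$. If $K$ is a subgroup, $Y/K$ is the image of $Y$ in the quotient by $K$. The \emph{stabilizer} of $Y$ is the group of all $g$ with $Y+g=Y$. Characters take values in $\R/\Z$, and $\|x\|$ is the distance from $x$ to the nearest integer. We put $x_+=\max(x,0)$.

From now on $G=H\oplus C_n$ with $|H|=n\ge1000$. Extending the terminology of \cite{wy}, we call the fibres of a surjective homomorphism $G\to C_n$ \emph{primitive rows}. The kernel of such a homomorphism has a complement isomorphic to $C_n$, so it is isomorphic to $H$. If $G/K$ has exponent $n$, then it maps onto $C_n$, and therefore every coset of $K$ lies in a primitive row. Since $ng=0$ for all $g\in G$, the set $\Sigma_n(A)$ does not change when $A$ is translated.

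We begin with Kneser's theorem; see \cite{kneser}.

\begin{lemma}\label{kneser}
If $X_1,\ldots,X_k$ are finite and nonempty and $K$ is the stabilizer of their sum $S$, then $|S/K|\ge1+\sum_i(|X_i/K|-1)$.
\end{lemma}

Suppose that $X-X$ generates a finite group $L$, that $k\ge1$, and that $k(X-X)\ne L$. If $K$ is the stabilizer of $k(X-X)$, then $r=|X/K|\ge2$, and Lemma~\ref{kneser} gives
\begin{equation}\label{iterated}
 |k(X-X)|\ge\bigl(2k(r-1)+1\bigr)|K|\ge\Bigl(2k-\frac{2k-1}{r}\Bigr)|X|\ge\Bigl(k+\frac12\Bigr)|X|.
\end{equation}

The next bound is contained in a theorem of Girard, Griffiths and Hamidoune \cite[Theorem~1.1]{ggh}.

\begin{lemma}\label{restricted}
If $Y$ is a finite subset of an abelian group and $1\le k<|Y|$, then $|\Sigma_k(Y)|\ge|Y|-1$.
\end{lemma}

For zero sums in quotients of $G$ we need the estimate of Bhowmik and Schlage-Puchta for the Davenport constant \cite[Theorem~1.1]{bsp}.

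\begin{lemma}\label{davenport}
In an abelian group of order $v$ and exponent $e$, every sequence of at least $d$ terms has a nonempty subsequence with sum zero, where $d=e+v/e-1$ if $e\ge\sqrt v$ and $d=2\sqrt v-1$ otherwise.
\end{lemma}

The last two lemmas are due to Savchev and Chen, and are taken from \cite[Section~5]{sc} and from the main theorem of \cite{scn}. A sequence with sum zero is \emph{minimal} if no nonempty proper subsequence has sum zero.

\begin{lemma}\label{scminimal}
A minimal zero-sum sequence of length $l>n/2+1$ in $C_n$ has terms $a_1g,\ldots,a_lg$, where $g$ generates $C_n$ and the $a_i$ are positive integers with sum $n$. In particular, $g$ occurs at least $2l-n$ times.
\end{lemma}

\begin{lemma}\label{sclong}
Suppose that a sequence in $C_n$ has more than $3n/2-1$ terms and that no $n$ of them have sum zero. After a map $x\mapsto ux+c$ with $u$ a unit, the terms can be lifted to integers $h_i$ such that $\sum_{h_i\ge1}h_i<n$ and $\sum_{h_i\le0}(1-h_i)<n$.
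\end{lemma}

\section{A primitive row more than half full}

We call a primitive row \emph{dense} if it contains at least $n/2+5$ points of $A$. The aim of this section is to find a dense row whenever $0\notin\Sigma_n(A)$ and $A$ is as large as in Theorem~\ref{inverse}.

The first four lemmas concern an arbitrary nontrivial finite abelian group $L$. Let $X\subseteq L$ be such that $D=X-X$ generates $L$. The \emph{width} $w$ of $X$ is the least length of a closed arc of $\R/\Z$ that contains $\chi(X)$ for some nonzero character $\chi$ of $L$. No such $\chi$ is constant on $X$, so $0<w<1$. Put
$$
 \alpha=|X|/|L|,\qquad m_k=|kD|/|L|.
$$
These quantities are translation invariant, so they also make sense when $X$ lies in a coset of $L$ in a larger group.

Part (c) of the first lemma uses reduction modulo an extreme difference, a device familiar from Lev and Smeliansky \cite{ls}.

\begin{lemma}\label{balls}
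{\rm (a)} We have $w\ge\alpha/2$.

\noindent{\rm (b)} If $0<\delta\le\min(2\alpha/3,w)$ and $k\ge1$, then $m_k\ge\min\bigl(1,(2k+\frac12)\delta\bigr)$.

\noindent{\rm (c)} If $0<a\le\alpha$, $0<\kappa\le w$ and $k\ge0$, then
$$
 m_k\ge2\kappa\min\Bigl(k+1,\frac1{2w}\Bigr)-\frac{2\kappa^2}{a}-\frac a2.
$$
\end{lemma}
\begin{proof}
Let $\chi$ attain the width, and let $e$ be its order. Then $we$ is a positive integer, and $\chi$ takes at most $we+1\le2we$ values on $X$. Each fibre of $\chi$ has $|L|/e$ elements, which gives (a).

For (b), assume $kD\ne L$ and take $K,r$ as in \eqref{iterated}. If $r\ge3$, then $m_k\ge(4k+1)\alpha/3\ge(2k+\frac12)\delta$. If $r=2$, the difference of the two elements of $X/K$ generates $L/K$. The character sending this generator to $1/[L:K]$ shows that $w\le|K|/|L|$, so $m_k\ge(2k+1)w$.

For (c), we lift $X$ to the group $\Gamma=\{(g,y)\in L\times\R:\ y+\Z=\chi(g)\}$. After a translation, $0\in X$ and each $x\in X$ has a unique lift with $0\le y\le w$. Let $\tilde X$ be the set of these lifts, let $\tilde D=\tilde X-\tilde X$, and choose $\gamma\in\tilde X$ with $y=w$. The group $\Gamma'$ generated by $\tilde X$ is infinite and projects onto $L$, with kernel $\{0\}\times q\Z$ for some integer $q\ge1$. Sending $g$ to $y/q+\Z$, where $(g,y)\in\Gamma'$, defines a nonzero character of $L$ that maps $X$ into an arc of length $w/q$. Hence $q=1$ and $\Gamma'=\Gamma$.

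The elements with $0\le y<2w$ represent the cosets of $\langle2\gamma\rangle$ in $\Gamma$. Thus $\Gamma/\langle2\gamma\rangle$ has order $2w|L|$, and $\tilde X$ injects into it. By \eqref{iterated}, for $i\ge1$ the set $i\tilde D$ meets at least $\min(2w,(i+\frac12)\alpha)|L|$ of these cosets. It contains both $(i-1)\tilde D-\gamma$ and $(i-1)\tilde D+\gamma$. So in each coset that it meets, its element with the largest $y$ lies outside $(i-1)\tilde D-\gamma$. Therefore
$$
 |i\tilde D|\ge|(i-1)\tilde D|+\min\bigl(2\kappa,(i+\tfrac12)a\bigr)|L|.
$$
If $2kw<1$, the projection of $k\tilde D$ to $L$ is injective. By concavity,
$$
 m_k\ge\sum_{i=1}^k\min\bigl(2\kappa,(i+\tfrac12)a\bigr)
 \ge\int_1^{k+1}\min(2\kappa,xa)\,dx\ge2\kappa(k+1)-\frac{2\kappa^2}a-\frac a2.
$$
The largest such $k$ satisfies $k+1\ge1/(2w)$, and $m_k$ is nondecreasing in $k$.
\end{proof}

Now let $B$ be a nonempty proper subset of $L$, and define
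$$
 \lambda(g)=\frac{|(B+g)\setminus B|}{|L|},\quad
 \eta=\max_{d\in D}\lambda(d),\quad
 \beta=\frac{\min(|B|,|L\setminus B|)}{|L|},\quad \mu=\beta(1-\beta).
$$
Since $D$ generates $L$, we have $\eta>0$. Replacing $B$ by its complement does not change $\lambda$, so in the next three proofs we assume $|B|=\beta|L|$. The function $\lambda$ is subadditive, takes values in $[0,\beta]$ and has mean $\mu$. Let $F(x)$ be the proportion of $g\in L$ with $\lambda(g)\le x$. Then $F(x)\ge m_k$ for $x\ge k\eta$, and $\int_0^\beta F=\beta-\mu=\beta^2$. Consequently, for every $p$,
\begin{equation}\label{average}
 \beta(p-\beta)=\int_0^\beta\bigl(p-F(x)\bigr)\,dx\le\eta\sum_{k\ge0}(p-m_k)_+.
\end{equation}
To estimate the sum we use the following consequence of convexity, valid for $\kappa>0$:
\begin{equation}\label{triangle}
 \sum_{k\ge0}(q-2\kappa k)_+\le\int_{-1/2}^\infty(q-2\kappa x)_+\,dx\le\frac{(q+\kappa)^2}{4\kappa}.
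\end{equation}

\begin{lemma}\label{basic}
If $0<\delta\le\min(2\alpha/3,w,1/4)$, then $1/\eta\le1/\delta+1/\beta$.
\end{lemma}
\begin{proof}
We combine Lemma~\ref{balls}(b) with \eqref{average} and \eqref{triangle}. If $2\beta+\delta\le1$, the choice $p=2\beta+\delta$ and the bound $m_k\ge\min(1,2k\delta)$ give $\beta(\beta+\delta)\le\eta(\beta+\delta)^2/\delta$, as required. Otherwise $\beta>3/8$. Take $p=2\beta$ and separate the term $k=0$ to obtain
$$
 \frac{\beta^2}{\eta}\le2\beta+\frac{(2\beta-3\delta/2)^2}{4\delta}
 =\frac{\beta^2}\delta+\frac\beta2+\frac{9\delta}{16}\le\frac{\beta^2}\delta+\beta.\qedhere
$$
\end{proof}

Lemma~\ref{balls}(c) is useful only when the width is small. We deduce this from slow growth by means of a large Fourier coefficient, in the spirit of Freiman's rectification method \cite{freiman}.

\begin{lemma}\label{fourier}
Let $0<\delta\le\min(2\alpha/3,w)$ and $\eta\le\xi<2\mu/3$. Define $\theta>0$ by
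$$
 \theta^2=\frac{\xi^3}{3\delta\mu(2\mu-3\xi)}.
$$
If $\theta\le1/6$, then $w\le\theta$.
\end{lemma}
\begin{proof}
We estimate the variance $V$ of $\lambda$ in two ways. If $k\xi<\mu$, then $\lambda$ is below its mean on $kD$, so $kD\ne L$ and $m_k\ge2k\delta$. Thus $F(x)\ge2\delta\lfloor x/\xi\rfloor$ for $0\le x<\mu$. By convexity,
$$
 V\ge\int_0^\mu2(\mu-x)F(x)\,dx\ge2\delta\sum_{k\ge1}(\mu-k\xi)_+^2
 \ge2\delta\Bigl(\frac{\mu^3}{3\xi}-\frac{\mu^2}2\Bigr)=\frac{\mu\xi^2}{9\theta^2}.
$$
Put $\rho_\chi=|L|^{-1}\bigl|\sum_{b\in B}e^{2\pi i\chi(b)}\bigr|$. Then $\beta-\lambda(g)=\sum_\chi\rho_\chi^2e^{2\pi i\chi(g)}$, so $V=\sum_{\chi\ne0}\rho_\chi^4$ and $\mu=\sum_{\chi\ne0}\rho_\chi^2$. Hence $\rho_\chi\ge\xi/(3\theta)$ for some $\chi\ne0$.

For $d\in D$, comparing the sums of $e^{2\pi i\chi}$ over $B$ and over $B+d$ gives $|1-e^{2\pi i\chi(d)}|\rho_\chi\le2\lambda(d)\le2\xi$. So $\sin(\pi\|\chi(d)\|)\le3\theta\le1/2$. Since $\sin\pi x\ge3x$ on $[0,1/6]$, it follows that $\|\chi(d)\|\le\theta$. The points of $\chi(X)$ are pairwise at distance at most $\theta\le1/6$, so they lie in an arc of length $\theta$.
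\end{proof}

\begin{lemma}\label{sharp}
Let $\kappa>0$ satisfy $w\ge\kappa$, $\alpha\ge\kappa/2$ and $16\kappa\le\beta(1-16\beta/9)$. Then
$$
 \frac1\eta\le\frac{49}{48\kappa}+\frac{4.1}{\beta}.
$$
\end{lemma}
\begin{proof}
We may assume $\eta\le\kappa$. The last hypothesis implies $\kappa\le\mu/16$. Lemma~\ref{fourier} with $\delta=\kappa/3$ and $\xi=\kappa$ therefore applies, and gives $w^2\le16\kappa^2/(29\mu^2)$.

We use Lemma~\ref{balls}(c) twice, with $a=\kappa/2$. For $k+1<1/(2w)$ it gives $m_k\ge2\kappa k-9\kappa/4$. For $k+1\ge1/(2w)$ we use it with $4\mu w\le w$ in the role of its parameter $\kappa$, and find
$$
 m_k\ge4\mu-\frac{64\mu^2w^2}{\kappa}-\frac\kappa4\ge4\mu-36\kappa\ge\frac{7\beta}4.
$$
The last inequality is the third hypothesis again. With $p=7\beta/4$, the bounds \eqref{average} and \eqref{triangle} now yield $3\beta^2/4\le\eta(7\beta+13\kappa)^2/(64\kappa)$. Hence
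$$
 \frac1\eta\le\frac{49}{48\kappa}+\frac{182+169\kappa/\beta}{48\beta},
$$
and $\kappa/\beta\le1/16$ completes the proof.
\end{proof}

We turn to the greedy construction. The unused points may become trapped in a coset of a smaller subgroup. Just before this happens, we set aside the few points outside that coset, since their subset sums cover the quotient.

\begin{lemma}\label{greedy}
Let $Y$ lie in a coset of $M\le G$, and let $t,J$ be positive integers with $s=|Y|-2t-J>0$. Suppose that no coset of a subgroup of index greater than $J$ in $M$ contains $s$ points of $Y$. Then at least one of the following holds.

\smallskip\noindent{\rm (A)} Some coset $z+K$ with $K\le M$ contains all but at most $J$ points of $Y$, and $iz+K\subseteq\Sigma_i(Y)$ whenever $t+J\le i\le|Y|-t-J$.

\smallskip\noindent{\rm (B)} For $u=0,\ldots,t$ there are a subgroup $L_u$ of index $j_u\le J$ in $M$, a set $X_u\subseteq Y$ whose differences generate $L_u$, and a nonempty set $B_u\subsetneq L_u$, such that
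$$
 |X_u|\ge|Y|-2u-j_u\quad(u\le t),\qquad b_{u+1}\ge b_u+\eta_u\quad(u<t).
$$
Here $b_u=|B_u|/|L_u|$, and $\eta_u$ is the quantity $\eta$ attached to $(L_u,X_u,B_u)$.
\end{lemma}
\begin{proof}
Let $L\le M$ have index at most $J$. Call a subset $X$ of a coset of $L$ \emph{spread in $L$} if, for every $L'\le L$ with $[M:L']\le J$, each coset of $L'$ misses at least $[L:L']-1$ points of $X$.

Choose $K\le M$ of largest index $j\le J$ such that one of its cosets misses fewer than $j$ points of $Y$. The group $M$ qualifies, so $K$ exists. Let $Y'$ be the part of $Y$ in this coset. If $L'$ has index $j'\ge2$ in $K$ and $jj'\le J$, each coset of $L'$ misses at least $jj'-j+1\ge j'$ points of $Y'$. So $Y'$ is spread in $K$.

We maintain a subgroup $L\le K$, a nonempty set $B\subseteq L$, and disjoint subsets of $Y'$ consisting of a set $X$ spread in $L$, a set $O$, and $u$ pairs. They will have three properties.
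\begin{enumerate}
\item At most $[M:L]$ points of $Y$ lie outside $X$ and the pairs, and none do if $L=M$.
\item The sums formed with one point from each pair include a translate of $B$.
\item For $z\in X$, the subset sums of $O-z$ meet every coset of $L$ in $K$.
\end{enumerate}
Initially $L=K$, $B=\{0\}$, $X=Y'$, $O=\varnothing$ and $u=0$. As long as $u\le t$, property (1) gives $|X|\ge s$. The group generated by $X-X$ then has index at most $J$ in $M$, and it equals $L$ because $X$ is spread.

Suppose that $L'$ has index $j'\ge2$ in $L$ and index at most $J$ in $M$, and that a coset of $L'$ misses at most $j'$ points of $X$. We then \emph{descend} to $L'$. Move the missed points to $O$ and let $X'$ be the rest of $X$. Replace $B$ by its largest intersection with a coset of $L'$, translated into $L'$. This preserves (2) and does not lower the density of $B$. Property (1) survives, since $[M:L]+j'\le[M:L']$ when $L\ne M$. If $L''$ has index $j''\ge2$ in $L'$ and index at most $J$ in $M$, each of its cosets misses at least $j'j''-1-j'\ge j''-1$ points of $X'$. So $X'$ is spread in $L'$.

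To verify (3), fix $z\in X'$ and let $S\subseteq L/L'$ be the sum of the images of the sets $\{0,x-z\}$ with $x\in X\setminus X'$. Let $L^*/L'$ be its stabilizer. As $X$ is spread, at least $[L:L^*]-1$ of these elements $x-z$ lie outside $L^*$. By Lemma~\ref{kneser}, $S$ meets every coset of its stabilizer, so $S=L/L'$. Together with (3) for $L$, this gives (3) for $L'$.

At stage $u$ we descend as often as possible, and stop if $B=L$. Otherwise we record $(L_u,X_u,B_u)=(L,X,B)$. If $u=t$, we have reached (B). If $u<t$, choose $x,x'\in X$ with $\lambda(x-x')=\eta_u$, remove them from $X$ to form a new pair, and replace $B$ by $B\cup(B+x-x')$. The density of $B$ grows by $\eta_u$. As no descent was possible, each relevant coset of a proper subgroup $L'$ missed at least $[L:L']+1$ points. Hence $X$ remains spread.

It remains to derive (A) if we stop with $B=L$. Fix $z\in X$. By (2), the sums from the pairs include a coset $g_0+L$ with $g_0\in uz+K$. Let $i$ be as in (A) and let $g\in iz+K$. By (3), some $O'\subseteq O$ satisfies
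$$
 \sigma(O')-|O'|z\equiv g-g_0-(i-u)z\pmod L.
$$
By (1), $0\le i-u-|O'|\le|X|$. Adjoin any $i-u-|O'|$ points of $X$ to $O'$. The resulting sum lies in $g-g_0+L$, and one point from each pair completes it to $g$.
\end{proof}

In case (B) we also write $\alpha_u,w_u,\beta_u$ for the quantities attached to $(L_u,X_u,B_u)$. Thus $\beta_u=\min(b_u,1-b_u)\ge1/|M|$, and $b_u$ increases with $u$.

\begin{lemma}\label{count}
In case {\rm (B)}, suppose that $v\le t$ and $0<\delta\le\min(2\alpha_u/3,w_u,1/4)$ for all $u\le v$. If $1/|M|\le b\le1/2$, each of the inequalities $b_u\le b$ and $1-b_u\le b$ holds for at most $1+b/\delta+\log_2(b|M|)$ indices $u\le v$.
\end{lemma}
\begin{proof}
We follow the increasing concave function $f(x)=x/\delta+\log_2x$. By Lemma~\ref{basic}, $\eta_u\ge\zeta$, where $1/\zeta=1/\delta+1/\beta_u$. Since $\log_2(1+x)\ge x$ on $[0,1]$,
$$
 f(\beta_u)-f(\beta_u-\zeta)\ge f(\beta_u+\zeta)-f(\beta_u)\ge\zeta/\delta+\zeta/\beta_u=1.
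$$
So $f(\beta_u)$ increases by at least $1$ between consecutive indices of the first kind, and decreases by at least $1$ between consecutive indices of the second kind. In both cases it stays between $f(1/|M|)$ and $f(b)$.
\end{proof}

\begin{lemma}\label{quick}
Let $Y$ lie in a coset of $M\le G$, let $\Lambda\ge2$, and put $\ell=3\Lambda+2\log_2|M|$. If $|Y|-2\ell\ge|M|/\Lambda$, then some coset $z+K$ with $K\le M$ contains all but at most $\Lambda$ points of $Y$ and satisfies $iz+K\subseteq\Sigma_i(Y)$ for $\ell\le i\le|Y|-\ell$.
\end{lemma}
\begin{proof}
Take $J=\lfloor\Lambda\rfloor$ and $t=\lfloor2\Lambda+2\log_2|M|\rfloor$ in Lemma~\ref{greedy}. Then $s\ge|M|/\Lambda$, which exceeds the order of any subgroup of index greater than $J$. In case (B) we would have $\alpha_u\ge1/\Lambda$ for all $u$. By Lemma~\ref{balls}(a), we could then apply Lemma~\ref{count} with $\delta=1/(2\Lambda)$ and $b=1/2$. It gives $t+1\le2\Lambda+2\log_2|M|$, which is false. Hence (A) holds, and $t+J\le\ell$.
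\end{proof}

In the next two proofs, each logarithmic term divided by $n$ is decreasing for $n\ge1000$. The numerical bounds therefore need only be checked at $n=1000$.

\begin{lemma}\label{heavy}
Let $A\subseteq G$ have $2n-2$ points, no dense row, and $0\notin\Sigma_n(A)$. Then every coset of a subgroup of index greater than $80$ contains fewer than $3n/4$ points of $A$.
\end{lemma}
\begin{proof}
Otherwise let $Y\subseteq A$ consist of $\lceil3n/4\rceil$ points in a coset of such a subgroup $M$. We apply Lemma~\ref{quick} with $\Lambda=n/40$. This is allowed, since $|M|/\Lambda<n/2$ and
$$
 \ell\le0.075n+2\log_2(n^2/80)\le0.103n,\qquad |Y|-2\ell\ge0.544n.
$$
Translate $A$ so that $z=0$. The subgroup $K$ contains at least $0.725n$ points of $A$. Hence $|G/K|<1.4n$, and the exponent $e$ of $G/K$ is a proper divisor of $n$ because no row is dense. Either $e=n/2$ and $|G/K|/e\le2$, or $e\le n/3$. In both cases Lemma~\ref{davenport} shows that any $\lfloor n/2\rfloor+1$ points of $G$ have a nonempty subset with sum in $K$.

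Remove such subsets from $A\setminus Y$ one after another until the number $u$ of removed points is at least $n-|Y|+\ell$. Before each removal more than $n-2-\ell\ge n/2+1$ points are available. At the end,
$$
 n-|Y|+\ell\le u\le n-|Y|+\ell+n/2+1\le n-\ell.
$$
So $K\subseteq\Sigma_{n-u}(Y)$, and $n-u$ points of $Y$ cancel the sum of the removed points. This contradicts $0\notin\Sigma_n(A)$.
\end{proof}

\begin{lemma}\label{explicit}
If $A\subseteq G$, $|A|\ge2n-2$ and $0\notin\Sigma_n(A)$, then $A$ has a dense row.
\end{lemma}
\begin{proof}
Suppose not, and pass to a subset with $|A|=2n-2$. Apply Lemma~\ref{greedy} with $Y=A$, $M=G$, $J=80$ and $t=\lfloor0.58n\rfloor$. Its hypothesis follows from Lemma~\ref{heavy}, since $s\ge0.84n-82\ge3n/4$. Case (A) with $i=n$ would give $0\in\Sigma_n(A)$, so (B) holds. We will show that $b_u$ grows too quickly to stay below $1$.

We first bound $\alpha_u$ and $w_u$. For all $u\le t$,
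\begin{equation}\label{alphau}
 w_u\ge\frac1n,\qquad \alpha_u\ge\frac{j_u(2n-2-2u-j_u)}{n^2}\ge\frac{2n-3-2u}{n^2}.
\end{equation}
Let $W_u=3$ for $u\le0.24n$ and $W_u=2$ for $0.24n<u\le0.49n$. In both ranges $2n-2u-5\ge W_u(n/2+5)$. We claim that
\begin{equation}\label{widthu}
 \alpha_u\ge W_u/(2n),\qquad w_u\ge W_u/n\qquad(u\le0.49n).
\end{equation}
The first bound follows from \eqref{alphau}. If $j_u\ge4$, then $\alpha_u\ge4(2n-2u-6)/n^2\ge2W_u/n$, and Lemma~\ref{balls}(a) gives the second. Let $j_u\le3$, so that $|X_u|\ge W_u(n/2+5)$. Suppose that $w_u<W_u/n$, and let $\chi$ attain this width. The order $e$ of $\chi$ divides $n$, and $w_u$ is a positive multiple of $1/e$. There are thus two possibilities. If $e=n$, then $X_u$ lies in at most $W_u$ cosets of $\ker\chi$. Each lies in a primitive row, and one of these rows is dense. If $e=n/2$, then $W_u=3$ and $X_u$ lies in two cosets of $\ker\chi$, contrary to Lemma~\ref{heavy}. This proves \eqref{widthu}.

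Next we locate the steps at which $b_u$ is far from $0$ and $1$. Put $u_1=\lceil0.063n\rceil$ and $u_2=\lfloor0.49n\rfloor$. By \eqref{alphau} and \eqref{widthu}, Lemma~\ref{count} applies with $\delta=1.2/n$ for $u\le0.07n$, and with $\delta=0.55/n$ for $u\le t$. We have
\begin{align*}
 1+0.055n/1.2+\log_2(0.055n^2)&<0.063n,\\
 1+0.035n/0.55+\log_2(0.035n^2)&<0.08n,\\
 1+0.055n/0.55+\log_2(0.055n^2)&<0.12n.
\end{align*}
These bounds give, in turn, $b_{u_1}>0.055$, $b_{u_2}<0.965$, and $b_u<0.945$ for $u\le0.24n$.

Let $u_1\le u<u_2$. Then $\beta_u\ge0.055$ if $W_u=3$, and $\beta_u\ge0.035$ if $W_u=2$. The concave function $\beta(1-16\beta/9)$ exceeds $0.048$ on $[0.055,0.5]$ and exceeds $0.032$ on $[0.035,0.5]$. So Lemma~\ref{sharp} applies with $\kappa=W_u/n$, and
$$
 b_{u+1}-b_u\ge\zeta_u,\qquad\text{where}\quad\frac1{\zeta_u}=\frac{49n}{48W_u}+\frac{4.1}{\beta_u}.
$$
Since $\zeta_u\le\kappa\le\beta_u/16$, the function $\phi(x)=\ln(x/(1-x))$ has derivative at least $16/(17\beta_u)$ on $[b_u,b_u+\zeta_u]$. Therefore
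$$
 W_u=\frac{49n}{48}\zeta_u+4.1W_u\frac{\zeta_u}{\beta_u}
 \le\frac{49n}{48}(b_{u+1}-b_u)+13.1\bigl(\phi(b_{u+1})-\phi(b_u)\bigr).
$$
Summing, and using $\phi(0.965)-\phi(0.055)<6.17$, we obtain
$$
 \sum_{u_1\le u<u_2}W_u<\frac{49}{48}\cdot0.91n+81<1.01n.
$$
The sum has at least $0.427n-2$ terms, and at least $0.177n-1$ of them equal $3$. It is therefore at least $1.031n-5\ge1.026n$, a contradiction.
\end{proof}

For smaller sets we run the construction only for a short time. This confines most of $A$ to a bounded number of cosets, and we then choose how many points to take from each.

\begin{lemma}\label{asymptotic}
Let $\varepsilon>0$ and let $n$ be sufficiently large in terms of $\varepsilon$. If $A\subseteq G$, $|A|\ge(3/2+\varepsilon)n$ and $0\notin\Sigma_n(A)$, then $A$ has a dense row.
\end{lemma}
\begin{proof}
Suppose there is no dense row. We may take $\varepsilon<1/10$, and implied constants depend only on $\varepsilon$. Apply Lemma~\ref{greedy} to $A$ and $G$ with $J=\lfloor\sqrt n\rfloor$ and $t=\lfloor\varepsilon n/8\rfloor$, so that $s\ge(3/2+\varepsilon/2)n$. Its hypothesis holds: for $s$ points in a coset of a subgroup of index greater than $J$, Lemma~\ref{quick} with $\Lambda=\sqrt n$ and $i=n$ would give $0\in\Sigma_n(A)$. Case (A) is again impossible.

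In case (B), use Lemma~\ref{count} with $\delta=1/(2n)$. At most $\varepsilon n/25+O(\log n)<t/2$ indices have $\beta_u\le\varepsilon/100$. Since $\sum_{u<t}\eta_u<1$, some $u$ satisfies both $\beta_u>\varepsilon/100$ and $\eta_u\le2/t$. Lemma~\ref{fourier} with $\xi=2/t$ gives $w_u\le C/n$ for an integer $C=O(1)$.

Let $\chi$ attain this width, with order $e$ and kernel $M\le L_u$. Then $n/C\le e\le n$ and $|M|\le Cn$. For a suitable $x_0\in X_u$, the set $X_u$ is the disjoint union of the sets
$$
 Y_y=\{x\in X_u:\chi(x-x_0)=y/e\},\qquad y=0,\ldots,C.
$$
Let $I$ be the set of $y$ with $|Y_y|\ge\varepsilon n/(4C+4)$. These sets contain at least $(3/2+\varepsilon/4)n$ points in total. Apply Lemma~\ref{quick} to each of them with a large constant $\Lambda$, so that $\ell=O(\log n)$. We obtain cosets $z_y+K_y$ containing all but $O(1)$ points of $Y_y$. The value $i=n$ must be out of range, so $|Y_y|<n+\ell$ and $|I|\ge2$. The group $K=\sum_{y\in I}K_y$ has index $a=O(1)$ in $M$.

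Call $k\in\Z^I$ a \emph{solution} if $\sum k_y=n$ and $\sum k_yz_y\in K$. A solution with $\ell\le k_y\le|Y_y|-\ell$ for all $y$ would give $K\subseteq\sum_y\Sigma_{k_y}(Y_y)\subseteq\Sigma_n(A)$. It suffices to construct one. Put
$$
 Z=\Bigl\{k\in\Z^I:\sum k_y=0\Bigr\},\qquad \Omega=\Bigl\{k\in Z:\sum k_yz_y\in K\Bigr\}.
$$
Since $n$ times a coordinate vector is a solution, the solutions form a coset of $\Omega$. Let $d$ be the greatest common divisor of the differences of elements of $I$, and let $\psi(k)=\sum_y k_y(y-\min I)/d$. Then $\psi(Z)=\Z$. If $k\in Z\cap\ker\psi$, then $\sum k_yz_y\in M$. So $\Omega$ contains $\Omega_0=\{ak:k\in Z\cap\ker\psi\}$. It also contains $nk$ for all $k\in Z$, so $\psi(\Omega)=f\Z$ for a positive divisor $f$ of $n$.

If $f=n$, then $Z/\Omega$ maps onto $C_n$ and embeds in $G/K$. In that case each $z_y+K$ lies in a primitive row, and $|Y_y|\le n/2+O(1)$. Set $r=2$ if $f=n$, and $r=1$ otherwise. In both cases
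$$
 f\le rn/2,\qquad |Y_y|\le n/r+O(\log n)\quad(y\in I).
$$

Let $m=\lfloor\sqrt n\rfloor$ and $n'=n-|I|m$. Form a nondecreasing list in which each $y\in I$ occurs $\min(|Y_y|-2m,\lfloor n'/r\rfloor)=|Y_y|-O(\sqrt n)$ times. The list has at least $3n/2$ entries. To each block of $n'$ consecutive entries attach the vector $k^*$, where $k_y^*$ is $m$ plus the multiplicity of $y$ in the block. Then $\sum k_y^*=n$ and $m\le k_y^*\le|Y_y|-m$. Any $n'+1$ consecutive entries take at least $r+1$ values. Hence moving the block one place to the right increases $\psi(k^*)$ by at least $r$ and at most $C$. The total increase is at least $rn/2\ge f$.

The values of $\psi$ on solutions fill a residue class modulo $f$. Thus $|\psi(k-k^*)|\le C$ for some block and some solution $k$. The vectors of $Z$ with $|\psi|\le C$ form finitely many classes modulo $\Omega_0$, and there are $O(1)$ possibilities for $(I,a)$. After adding an element of $\Omega_0$ to $k$, we therefore have $k_y=k_y^*+O(1)$ for all $y$. Since $\ell=O(\log n)$, this solution lies in the required range.
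\end{proof}

\section{The Harborth constant and the structure of large sets}

We first show that the points of a dense row can cancel any sum along that row. Statements of this type go back to Roth and Lempel \cite{rl}; we include a short proof of the form we need.

\begin{lemma}\label{half}
Let $X$ be a subset of an abelian group $K$ of order $n$, with $c=|X|\ge n/2+5$. Then $\Sigma_i(X)=K$ for $3\le i\le c-3$.
\end{lemma}
\begin{proof}
If $Y\subseteq K$ and $|Y|\ge n/2+2$, each element of $K$ is the sum of at least $|Y|(2|Y|-n)\ge4|Y|$ ordered triples from $Y$. At most $3|Y|$ of them have a repeated entry, so $\Sigma_3(Y)=K$. Applying this to $X$, and to $X$ with one point removed, gives $\Sigma_3(X)=\Sigma_4(X)=K$.

By taking complements we may assume $i\le c/2$. Write $i=r+2q$ with $r\in\{3,4\}$. Some $v\in K$ is the sum of at least $c(c-1)/(2n)>c/4+1\ge q+r-1$ two-element subsets of $X$, and these are disjoint. Given $g\in K$, choose $r$ points with sum $g-qv$ and add $q$ of these pairs that avoid them.
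\end{proof}

The next lemma extends the analysis in \cite[Lemma~4.1]{wy}, which starts from a row with more than $4n/5$ points. The last two paragraphs of its proof adapt the two-row argument given there.

\begin{lemma}\label{weights}
Let $A\subseteq G$ satisfy $|A|\ge3n/2+3$ and $0\notin\Sigma_n(A)$. If $A$ has a dense row, then some height function on $A$ has $P\le n$ and $Q\le n$.
\end{lemma}
\begin{proof}
Choose a primitive row with the largest number $c$ of points of $A$, and let $X$ be the set of these points. After a translation, the row is the kernel of a surjection $\pi:G\to C_n$. Call an $n$-element set $T\subseteq A$ \emph{balanced} if $\pi(\sigma(T))=0$. All height functions below come from unit multiples of $\pi$, so $T$ is balanced exactly when $n$ divides $\sum_{a\in T}h(a)$. We use two restrictions on a balanced set $T$.
\begin{enumerate}
\item We cannot have $3\le|T\cap X|\le c-3$.
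\item If $|A_0|+|A_1|>n+2$, then $T$ cannot meet both $A_0$ and $A_1$ in nonempty proper subsets.
\end{enumerate}
In the situation of (1), Lemma~\ref{half} would let us choose $T\cap X$ again so that $\sigma(T)=0$. For (2), let $i=|T\cap A_0|$ and $j=|T\cap A_1|$. Lemma~\ref{restricted} gives $|\Sigma_i(A_0)|+|\Sigma_j(A_1)|>n$. Hence $\Sigma_i(A_0)+\Sigma_j(A_1)$ is a full coset of $\ker\pi$, with the same consequence.

Let $A'$ be obtained from $A$ by deleting three points of $X$. Suppose first that $A'$ has no balanced subset. By Lemma~\ref{sclong}, there is a height function $h$ on $A'$ for which both sums $P,Q$ are at most $n-1$. Every point contributes at least $1$ to $P+Q$, and at least $2$ unless its height is $0$ or $1$. Since $|A'|+c-3>2n$, some point of $X\cap A'$ has height $0$ or $1$. Replacing $h$ by $1-h$ interchanges $P$ and $Q$, so we may assume this height is $0$. All points of $X\cap A'$ then have height $0$, because any other multiple of $n$ would contribute at least $n$. Give the three deleted points height $0$ as well. On $A$ we now have $P\le n-1$ and $Q\le n+2$.

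Assume that $Q>n$, and put $j=Q-|A^-|$. Then $j\ge1$, since otherwise $A^-=A_0$ would have more than $n$ points. The bounds $|A_0|\ge2|A^-|-Q$ and $|A_1|\ge2|A^+|-P$ give
$$
 |A_0|+|A_1|\ge2|A|-P-Q\ge n+5,\qquad |A_1|\ge2(|A|-Q+j)-P\ge2j+3.
$$
Delete $Q-n\in\{1,2\}$ points of $A_0$ from $A^-$ and add $j$ points of $A_1$. The resulting set has $n$ points, and the sum of $1-h$ over it is $n$. It is balanced and violates (2). Hence $Q\le n$.

Now suppose that $A'$ has a balanced subset. By (1), that subset has at most two points in $X$. So the sequence of values of $\pi$ on $A\setminus X$ has a zero-sum subsequence of length at least $n-2$. Let $U$ be a shortest one. There is no zero-sum subsequence with length between $n/2-2$ and $n-3$, since completing it with points of $X$ would violate (1). If $U$ split into two nonempty zero-sum parts, the longer part would therefore have length at least $n-2$, against the choice of $U$. Thus $U$ is minimal. By Lemma~\ref{scminimal}, a generator occurs in $U$ at least $n-4$ times. Multiply $\pi$ by a unit to make this generator $1$, and assign heights $0$ and $1$ to the points with $\pi=0$ and $\pi=1$. By the choice of $X$, we have $|A_0|\ge|A_1|\ge n-4$.

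If a point had $\pi$-value $y$ with $5\le y\le n-4$, we could add $y-1$ points of $A_0$ and $n-y$ points of $A_1$ to it, violating (2). So $\pi$ lifts to a height function $h$ on $A$ with values in $[-3,4]$.

If $P>n$, choose an inclusion-minimal set $E$ of points of height at least $2$ whose heights have sum $m>n-|A_1|$. Then $E\ne\varnothing$ and $m\le8$. Together with $n-m$ points of $A_1$ and $m-|E|$ points of $A_0$, the set $E$ forms a balanced set that violates (2). Hence $P\le n$. The same argument for $1-h$ gives $Q\le n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We first compute the sum of a full primitive row $z+K$. It is $nz+\sigma(K)=\sigma(K)$, where $K\cong H$. Pairing each element with its negative shows that $\sigma(K)$ is the sum of the elements of order $2$. This is nonzero precisely when there is exactly one such element.

An $n$-element subset of $H\times\{0,1\}$ that is not a row has a sum with nonzero second coordinate. So if $H$ has exactly one element of order $2$, the set $H\times\{0,1\}$ shows that $\gconst(G)\ge2n+1$. For any $H$, removing one point from each of its two rows shows that $\gconst(G)\ge2n-1$.

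Conversely, let $|A|\ge2n-2$ and $0\notin\Sigma_n(A)$. Lemmas~\ref{explicit} and~\ref{weights} provide a height function with $|A^+|\le P\le n$ and $|A^-|\le Q\le n$. Hence $|A|\le2n$. If $|A|\ge2n-1$, one of $A^+,A^-$ has $n$ points, all of the same height, and is a full row. Its sum must be nonzero, so $H$ has exactly one element of order $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{inverse}]
If $0\notin\Sigma_n(A)$, then $A$ has a dense row by Lemma~\ref{explicit} or Lemma~\ref{asymptotic}, and Lemma~\ref{weights} gives (i). Conditions (ii) and (iii) are then immediate.

Conversely, assume (i)--(iii), and suppose that $T\subseteq A$ has $n$ points and sum zero. The integer $S=\sum_{a\in T}h(a)$ is divisible by $n$. By (i), $S\le P\le n$ and $n-S\le Q\le n$, so $S\in\{0,n\}$. If $S=n$, then $P=n$ and $A^+\subseteq T\subseteq A^+\cup A_0$, contrary to (ii). If $S=0$, the same reasoning for $1-h$ contradicts (iii).
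\end{proof}

\begin{remark}
For even $n$, the conclusion of Theorem~\ref{inverse} fails for a set of size $3n/2-2$. Let $A$ consist of $n-1$ points of $H\times\{0\}$ and $n/2-1$ further points, divided as evenly as possible between $H\times\{1\}$ and $H\times\{n/2+1\}$. An $n$-element subset uses between $1$ and $n/2-1$ of the further points. The second coordinate of its sum is thus nonzero modulo $n/2$, and $0\notin\Sigma_n(A)$.

If a height function had $P+Q\le2n$, all but at most $14$ heights would lie in an interval of length less than $n/3$. If its homomorphism $\pi$ is nonzero on $H$, then $\pi$ takes $d\ge2$ equally spaced values equally often on $H\times\{0\}$. At most $\lceil d/3\rceil\le d/2$ of these values fit in such an interval, which leaves at least $n/2-1$ points outside. If $\pi$ vanishes on $H$, the heights on the other two rows differ by $n/2$ modulo $n$, which leaves at least $n/4-1$ points outside. So condition (i) cannot hold.
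\end{remark}

\begin{thebibliography}{99}
\small
\setlength{\itemsep}{1pt}
\bibitem{bsp}
G. Bhowmik and J.-C. Schlage-Puchta, \emph{Davenport's constant for groups with large exponent}, Contemp. Math. \textbf{579}, Amer. Math. Soc., 2012; arXiv:1702.03403.
\bibitem{cfp}
D. Conlon, J. Fox and H. T. Pham, \emph{Subset sums, completeness and colorings}, arXiv:2104.14766.
\bibitem{kneser}
M. DeVos, L. Goddyn and B. Mohar, \emph{A generalization of Kneser's addition theorem}, Adv. Math. \textbf{220} (2009), 1531--1548.
\bibitem{dgms}
M. DeVos, L. Goddyn, B. Mohar and R. \v S\'amal, \emph{A quadratic lower bound for subset sums}, Acta Arith. \textbf{129} (2007), 187--195.
\bibitem{egz}
P. Erd\H os, A. Ginzburg and A. Ziv, \emph{Theorem in the additive number theory}, Bull. Res. Council Israel Sect. F \textbf{10} (1961), 41--43.
\bibitem{eh}
P. Erd\H os and H. Heilbronn, \emph{On the addition of residue classes mod $p$}, Acta Arith. \textbf{9} (1964), 149--159.
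\bibitem{freiman}
G. A. Freiman, \emph{Foundations of a Structural Theory of Set Addition}, Transl. Math. Monogr. \textbf{37}, Amer. Math. Soc., 1973.
\bibitem{ggs}
W. Gao, A. Geroldinger and W. A. Schmid, \emph{Inverse zero-sum problems}, Acta Arith. \textbf{128} (2007), 245--279.
\bibitem{gt}
W. D. Gao and R. Thangadurai, \emph{A variant of Kemnitz Conjecture}, J. Combin. Theory Ser. A \textbf{107} (2004), 69--86.
\bibitem{ggh}
B. Girard, S. Griffiths and Y. O. Hamidoune, \emph{$k$-sums in abelian groups}, Combin. Probab. Comput. \textbf{21} (2012), 582--596.
\bibitem{graham}
P. Graham, \emph{The Harborth constant of $C_p\oplus C_p$ for every prime $p\ge11$}, preprint, 2026, doi:10.5281/zenodo.23968472.
\bibitem{guillot}
P. Guillot, L. E. Marchan, O. Ordaz, W. A. Schmid and H. Zerdoum, \emph{On the Harborth constant of $C_3\oplus C_{3p}$}, J. Th\'eor. Nombres Bordeaux \textbf{31} (2019), 613--633.
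\bibitem{harborth}
H. Harborth, \emph{Ein Extremalproblem f\"ur Gitterpunkte}, J. Reine Angew. Math. \textbf{262/263} (1973), 356--360.
\bibitem{kemnitz82}
A. Kemnitz, \emph{Extremalprobleme f\"ur Gitterpunkte}, dissertation, Technische Universit\"at Braunschweig, 1982.
\bibitem{kemnitz83}
A. Kemnitz, \emph{On a lattice point problem}, Ars Combin. \textbf{16-B} (1983), 151--160.
\bibitem{ls}
V. F. Lev and P. Y. Smeliansky, \emph{On addition of two distinct sets of integers}, Acta Arith. \textbf{70} (1995), 85--91.
\bibitem{olson}
J. E. Olson, \emph{Sums of sets of group elements}, Acta Arith. \textbf{28} (1975), 147--156.
\bibitem{reiher}
C. Reiher, \emph{On Kemnitz' conjecture concerning lattice-points in the plane}, Ramanujan J. \textbf{13} (2007), 333--337.
\bibitem{rl}
R. M. Roth and A. Lempel, \emph{$t$-sum generators of finite abelian groups}, Discrete Math. \textbf{103} (1992), 279--292.
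\bibitem{sc}
S. Savchev and F. Chen, \emph{Long zero-free sequences in finite cyclic groups}, Discrete Math. \textbf{307} (2007), 2671--2679.
\bibitem{scn}
S. Savchev and F. Chen, \emph{Long $n$-zero-free sequences in finite cyclic groups}, Discrete Math. \textbf{308} (2008), 1--8.
\bibitem{wy}
G. Wang and W. Yang, \emph{An asymptotic resolution of the Gao--Thangadurai conjecture on the Harborth constant}, arXiv:2611.19508 (2026).
\end{thebibliography}
\end{document}
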